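# The critical Pool model: scaling limit, sharp growth envelopes, and explosion from dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Pool model of Cai, Procaccia and Zhang, a ball absorbs a Poisson cloud of diffusing particles and gains unit volume per particle. We determine its growth at every density and in every dimension $d\ge2$, for random-walk and for Brownian particles. At the critical density in the plane, the radius divided by time converges in law to an explicit random limit, and we find its sharp almost sure envelopes. This disproves the conjecture of a deterministic speed and proves the conjecture that the critical Brownian pool does not explode. The critical radius grows like $t^2$ for $d=3$, grows exponentially for $d=4$, and explodes for $d\ge5$. Below the critical density we find the exact diffusive constant.

## 1. Introduction

### The model

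Fix $d\ge2$ and $\lambda>0$. Particles start from a Poisson process of intensity $\lambda$ in $\mathbb R^d$. Their displacements are independent copies of $X_t=\mathsf B(\Lambda_t)$, where $\mathsf B$ is a standard Brownian motion in $\mathbb R^d$ and either

- $\Lambda$ is an independent rate-one Poisson process (the *walk case*), or
- $\Lambda_t=t$ (the *Brownian case*).

The pool is a closed ball centred at the origin, initially of volume $1$. A particle in the pool is absorbed: it is removed, and the volume of the pool increases by $1$. The enlarged pool may cover further particles, which are absorbed at the same instant. We call this an *avalanche*.

Let $R_t\in(0,\infty]$ be the radius at time $t$, after any avalanche at that time, and put
$$T(r)=\inf\{t\ge0:R_t\ge r\}.$$
The pool *explodes* if $T(\infty):=\lim_{r\to\infty}T(r)$ is finite. The model of [1] is the walk case with $d=2$.

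We write $B(x,r)$ for the closed ball, $V(r)=\omega_dr^d$ for its volume, and $S(r)=V'(r)$.

### Previous results

For the planar walk case, Cai, Procaccia and Zhang [1] give the following almost sure results.

- For $\lambda>1$ the pool explodes.
- For $\lambda<1$, eventually $\sqrt t\,(\log t)^{-(1+\varepsilon)/2}\le R_t\le\sqrt t\log t$.
- For $\lambda=1$ the pool does not explode, $\limsup R_t/t^\zeta=\infty$ for every $\zeta<1$, and eventually $R_t\le2^{\exp(Ct)}$.

They conjecture that at $\lambda=1$ the ratio $R_t/t$ converges almost surely to a positive constant. They also conjecture that the critical Brownian pool does not explode (Open Problems (1) and (2) in [1]). I know of no later improvement of these bounds. The subsequent paper [2] treats a different, percolative model.

More is known on the half-line. Dembo and Tsai [3] found the subcritical constant and a $t^{2/3}$ critical scaling limit for the mass-preserving lattice model. Blore, Flynn and Hambly [4] did the same for Brownian particles. Elboim, Nam and Sly [5] found the critical scaling limit of one-dimensional multi-particle DLA.

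### New results

All the theorems hold in both the walk case and the Brownian case. Let $Y$ be the first coordinate of $X$. For $p>0$ put
$$M_p=\sup_{s\ge0}\,(Y_s-s/p),\qquad m(p)=\mathbb EM_p,\qquad m(0)=0.$$
By Lemma 7 below, $m$ is an increasing homeomorphism of $[0,\infty)$. Define
$$g(y)=m^{-1}(y_+),\qquad y\in\mathbb R.$$
In the Brownian case $g(y)=2y_+$. In the walk case $m$ is given by (4.1). Put $\beta=2$ in the Brownian case and $\beta=4$ in the walk case. Throughout, $W$ is a standard one-dimensional Brownian motion.

**Theorem 1 (the critical planar pool).** *Let $d=2$ and $\lambda=1$. Almost surely the pool does not explode, and the following hold.*

*(a) Define*
$$\mathcal T(x)=\int_0^xg\Big(\frac{W(\pi\rho^2)}{2\pi\rho}\Big)d\rho,\qquad\mathcal R(t)=\inf\{x:\mathcal T(x)>t\}.$$
*As $n\to\infty$, $(R_{nt}/n)_{t\ge0}$ converges to $\mathcal R$ in finite-dimensional distributions and in law for the Skorokhod $M_1$ topology. Moreover $0<\mathcal R(1)<\infty$ almost surely, and*
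$$c/x\le\mathbb P(\mathcal R(1)\ge x)\le C/x\qquad(x\ge1).$$

*(b) Almost surely,*
$$\liminf_{t\to\infty}\frac{R_t\sqrt{\log\log t}}{t}=\sqrt\pi .$$

*(c) For every nondecreasing $h:[1,\infty)\to[1,\infty)$, almost surely*
$$\limsup_{t\to\infty}\frac{R_t}{t\,h(t)}=\begin{cases}0&\text{if }\int_1^\infty\frac{dt}{t\,h(t)}<\infty,\\[2pt]\infty&\text{otherwise.}\end{cases}$$

In particular, $\liminf R_t/t=0$ and $\limsup R_t/t=\infty$ almost surely. So the first conjecture of [1] is false and the second is true. The upper bound $2^{\exp(Ct)}$ improves to $o(t\log^{1+\varepsilon}t)$, and this fails for $\varepsilon=0$.

**Theorem 2 (higher dimensions).** *Let $\lambda=1$. In every dimension $d\ge2$, almost surely all avalanches are finite.*

*(a) For $d=3$ there is almost surely no explosion. In the sense of Theorem 1(a), $(R_{nt}/n^2)_{t\ge0}$ converges to the right-continuous inverse of*
$$\mathcal T_3(x)=\beta\int_0^x\frac{W(V(\rho))_+}{S(\rho)}\,d\rho.$$

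*(b) For $d=4$, almost surely there is no explosion and $t^{-1}\log R_t\to4\pi^{3/2}/\beta$.*

*(c) For $d\ge5$ the pool explodes almost surely. As $r\to\infty$,*
$$r^{d/2-2}\big(T(\infty)-T(r)\big)\ \Rightarrow\ \beta\int_1^\infty\frac{W(V(\rho))_+}{S(\rho)}\,d\rho .$$

Both theorems come from one pathwise approximation.

**Theorem 3.** *Let $d\ge2$ and $\lambda=1$. The pool can be coupled with $W$ so that almost surely, as $r\to\infty$,*
$$\sup_{r\le r'\le2r}\left|T(r')-T(r)-\int_r^{r'}g\Big(\frac{W(V(\rho))}{S(\rho)}\Big)d\rho\right|=O\big(r^{15/8-d/2}\log^2r\big).$$

Finally, we remove the logarithms from the subcritical bounds.

**Theorem 4.** *Let $d\ge2$. If $\lambda<1$, then $R_t/\sqrt t\to\kappa$ almost surely, where $\kappa>0$ is the unique solution of*
$$\Phi(\kappa):=\int_0^\infty\Big(1+\frac{2s}{\kappa^2}\Big)^{-d/2}e^{-s}\,ds=\lambda .$$
*If $\lambda>1$, the pool explodes almost surely.*

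### Method and credit

We explore the particle trajectories in the order in which the pool meets them. Mass conservation then becomes an exact identity involving a single one-dimensional Poisson process (Proposition 5). We evaluate this identity at the first contact between the front and a test curve.

The exploration refines the conditional Poisson property attributed to Kurtz in [6] and studied in [1]. The idea that a critical front balances a mass fluctuation against a depleted boundary layer is due to Dembo and Tsai [3]. Barrier comparisons appear in [3, 4]. The constant $\kappa$ is that of Frank's self-similar solution of the Stefan problem [7].

Constants $c,C$ are positive, deterministic, and may change from line to line. Constants in almost sure $O(\cdot)$ statements may be random. We write $|K|$ for the volume of a set $K$. With $X_t^*=\sup_{s\le t}|X_s|$, conditioning on $\Lambda_t$ gives
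$$\mathbb E(X_t^*)^k\le C_k(1+t)^{k/2}.\tag{1.1}$$

## 2. An exact balance law

Let $\mu=\int_{\mathbb R^d}\mathrm{Law}(x+X)\,dx$, a measure on càdlàg paths. Continue each trajectory after its absorption. The trajectories then form a Poisson process $\Pi$ of intensity $\lambda\mu$. For each fixed $t$, the image of $\mu$ under $w\mapsto w_t$ is Lebesgue measure, and $\mu$-almost every path is continuous at $t$.

### Staircases

A *staircase* is a curve in the (time, radius) quadrant that starts at $(0,0)$ and consists of upward vertical segments and rightward horizontal segments. For a compact staircase $\gamma$ with finitely many segments, put
$$H(\gamma)=\{w:\ |w_s|\le\rho\text{ for some }(s,\rho)\in\gamma\}.$$
If $\gamma$ ends at $(t,r)$, then
$$\mu(H(\gamma))=\mathbb E\,\Big|\bigcup_{(s,\rho)\in\gamma}B(X_{t-s},\rho)\Big|.\tag{2.1}$$
Indeed, by Fubini the left side is $\mathbb E|\bigcup B(-X_s,\rho)|$. Translate the union by $X_t$ and reverse time. For the walk, the choice of left or right limits is immaterial, since almost surely no jump occurs at the time of an endpoint of a segment. By (1.1), the quantity (2.1) is finite. It is at least $V(r)$.

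Now let $\gamma$ have finitely many segments, the last being a horizontal half-line at positive height. Parametrize it by length as $(t(u),r(u))$, and set
$$\theta(w)=\inf\{u:|w_{t(u)}|\le r(u)\},\qquad a(u)=\mu(\theta\le u).$$
A finite infimum is attained, by right-continuity. Hence $a(u)=\mu(H(\gamma[0,u]))$.

If $\theta(w)=u$ and $w$ is continuous at $t(u)$, then $|w_{t(u)}|=r(u)$. So $\mu(\theta=u)=0$ for each $u$. Thus $a$ is continuous and $a(0)=0$. Since $X$ is unbounded, $a(u)\to\infty$. Consequently,
$$a\circ\theta\ \text{ maps }\ \mu|_{\{\theta<\infty\}}\ \text{ to Lebesgue measure on }[0,\infty).\tag{2.2}$$

### The staircase of the pool

Define $r_k$ by $V(r_k)=k$. We build a random staircase $\Gamma$ in stages $k=1,2,\dots$, starting from $(0,0)$.

> **Stage $k$.** From the current endpoint, move up to height $r_k$ and then to the right. Stop, on either part, as soon as the set $H$ of the staircase drawn so far contains a $k$-th point of $\Pi$.

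The proof of Proposition 5 shows that almost surely every stage ends, with exactly one new trajectory. Let $t_k$ be the time coordinate at the end of stage $k$.

During stage $k$ the pool has volume $k$. The vertical part searches the pool for an unabsorbed particle at the current time. If there is none, the horizontal part waits for one to enter. This is the pool dynamics, with particles absorbed one at a time.

Absorbing an avalanche generation by generation, as in [1], gives the same result. Starting from volume $k_0$, both procedures stop at the least $k$ such that $B(0,r_k)$ contains exactly $k-k_0$ previously unabsorbed particles. Therefore
$$V(R_t)=1+\#\{k:t_k\le t\}.$$

The staircase $\Gamma$ reaches every height. This is clear if infinitely many stages have a horizontal part. Otherwise $\Gamma$ is eventually vertical, and it is unbounded because only finitely many trajectories visit a given ball by a given time.

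The first point of $\Gamma$ at height $r$ is $(T(r),r)$. So $T(r)<\infty$, and $T(r)\le t$ if and only if $R_t\ge r$. If $R_t=r_k$, then $(t,R_t)$ lies on stage $k$, strictly before its end.

Since $R$ is nondecreasing and right-continuous, we have the following fact.

**First contact.** Let $f$ be continuous with $R_{t_0}>f(t_0)$. If $t=\inf\{s\ge t_0:R_s\le f(s)\}$ is finite, then $R_t=f(t)$ and $R\ge f$ on $[t_0,t]$.

For $z=(t,r)\in\Gamma$, let $\Gamma_z$ be the part of $\Gamma$ up to $z$, and put
$$A(z)=\mu(H(\Gamma_z)),\qquad D(z)=A(z)-V(r)\ge0.$$
Whenever we apply (2.1) to $\Gamma_z$, the staircase is held fixed and the expectation is over an independent copy of $X$.

**Proposition 5 (balance law).** *There is a rate-one Poisson process $N$ such that almost surely, for all $z=(t,r)\in\Gamma$,*
$$V(r)\le1+N(\lambda A(z)),\qquad\text{with equality if }r=R_t.\tag{2.3}$$

*Proof.* Let $H_k$ be the set of paths explored by the end of stage $k$, with $H_0=\emptyset$, and let $a_k=\mu(H_k)$. We show by induction that, given the first $k$ stages, the remaining trajectories form a Poisson process of intensity $\lambda\mu|_{H_k^c}$.

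Condition on the first $k-1$ stages. Extend the staircase by the whole route prescribed for stage $k$, and let $\theta$ and $a$ refer to this extension. By (2.2) and the mapping theorem, the values $a(\theta(w))-a_{k-1}$, over remaining trajectories with $\theta(w)<\infty$, form a Poisson process of rate $\lambda$ on $(0,\infty)$.

So there is a unique first trajectory $w^k$, and $a_k-a_{k-1}$ is exponential with rate $\lambda$, independently of the earlier stages. By the Mecke formula [8, Theorem 4.1], given $w^k$, the other remaining trajectories form a Poisson process of intensity $\lambda\mu$ restricted to $\{\theta>\theta(w^k)\}=H_k^c$. This completes the induction.

Hence $N(x)=\#\{k\ge1:\lambda a_k\le x\}$ is a rate-one Poisson process.

Since $a_k$ has a conditional density, it almost surely avoids the countably many values that $a$ takes on intervals of constancy. Thus $N(\lambda A(z))=k-1$ for $z$ on stage $k$ strictly before its end, and $N(\lambda A(z))=k$ at its end. On stage $k$ we have $V(r)\le k$, which gives the inequality. If $r=R_t=r_k$, both sides of (2.3) equal $k$. ∎

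## 3. Proof of Theorem 4

Let $\lambda>1$. Whenever $R_t<\infty$, (2.3) gives $V(R_t)\ge1+N(\lambda V(R_t))$. By the strong law for $N$, the finite values of $R$ are bounded. Since $T(r)<\infty$ for all $r$, the pool explodes.

Now let $\lambda<1$. The function $\Phi$ is continuous and strictly increasing from $0$ to $1$, so $\kappa$ is well defined. For $\alpha>0$ put
$$v_\alpha(t)=\mathbb E\,\Big|\bigcup_{0\le s\le t}B\big(X_s,\alpha\sqrt{t-s}\big)\Big|.$$

**Lemma 6.** *As $t\to\infty$, $v_\alpha(t)\sim V(\alpha\sqrt t)/\Phi(\alpha)$.*

*Proof.* Write $K_\alpha(w)=\bigcup_{s\le1}B(w_s,\alpha\sqrt{1-s})$ and $F(y)=\int_y^\infty u^{1-d}e^{-u^2/2}du$. The function $F(|x|/\sqrt s)$ solves the heat equation $\partial_s=\frac12\Delta$ for $x\ne0$, and tends to $0$ as $s\downarrow0$. Optional stopping gives
$$\mathbb P(x\in K_\alpha(\mathsf B))=F(|x|)/F(\alpha)\qquad(|x|>\alpha).$$
Integrating by parts,
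$$\mathbb E|K_\alpha(\mathsf B)|=V(\alpha)+\int_\alpha^\infty S(y)\frac{F(y)}{F(\alpha)}dy=\frac{\omega_de^{-\alpha^2/2}}{F(\alpha)}=\frac{V(\alpha)}{\Phi(\alpha)}.$$
The last step uses the substitution $u^2=\alpha^2+2s$. By scaling, this proves the Brownian case.

For the walk, take any sequence $t\to\infty$. By Donsker's theorem we may couple so that $X^{(t)}=X_{t\,\cdot}/\sqrt t$ converges uniformly on $[0,1]$ to a Brownian motion $\mathsf B$.

A point outside $K_\alpha(\mathsf B)$ is eventually outside $K_\alpha(X^{(t)})$. If $\alpha'<\alpha$, a point of $K_{\alpha'}(\mathsf B)$ other than $\mathsf B(1)$ is eventually inside $K_\alpha(X^{(t)})$. The volumes are uniformly integrable by (1.1). So every limit point of $t^{-d/2}v_\alpha(t)$ lies between $V(\alpha')/\Phi(\alpha')$ and $V(\alpha)/\Phi(\alpha)$. Let $\alpha'\uparrow\alpha$. ∎

*Upper bound.* Let $\alpha>\kappa$. By Lemma 6 and the strong law, there is a random $r_*>0$ such that
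$$1+N\big(\lambda v_\alpha(r^2/\alpha^2)\big)<V(r)\qquad(r\ge r_*).$$
Put $b=r_*^2/\alpha^2$. Suppose $\Gamma$ meets the curve $r=\alpha\sqrt{t+b}$, and let $z=(t,r)$ be the first meeting point. Then $r\ge r_*$ and $\Gamma_z$ lies below the curve. By (2.1),
$$A(z)\le v_\alpha(t+b)=v_\alpha(r^2/\alpha^2).$$
This contradicts (2.3). Hence $R_t\le\alpha\sqrt{t+b}$ for all $t$.

*Lower bound.* Let $\alpha<\kappa$. Choose $r_*>0$ such that $N(\lambda v_\alpha(r^2/\alpha^2))>V(r)$ for $r\ge r_*$. Put $b=T(r_*)$ and $f(t)=\alpha\sqrt{t-b}$ for $t\ge b$.

At a first contact $r=R_t=f(t)$ we would have $r\ge r_*$, and (2.1) would give
$$A(t,r)\ge v_\alpha(t-b)=v_\alpha(r^2/\alpha^2).$$
This contradicts the equality in (2.3). Hence $R_t>\alpha\sqrt{t-b}$ for all $t\ge b$.

Letting $\alpha\to\kappa$ from both sides proves Theorem 4. ∎

## 4. Fronts of constant speed

**Lemma 7.**

1. *For integers $k\ge1$, $\ \mathbb EM_p^k\le C_k\,p(1+p)^{k-1}$.*
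2. *The function $m$ is continuous, and $m(p')-m(p)\ge c(p'-p)$ for $0\le p\le p'$.*
3. *The ratio $m(p)/p$ tends to $1/2$ as $p\to\infty$ and to $1/\beta$ as $p\to0$.*

*Consequently $g$ is Lipschitz and $cy_+\le g(y)\le Cy_+$. The ratio $g(y)/y$ tends to $2$ as $y\to\infty$ and to $\beta$ as $y\downarrow0$.*

*Proof.* In the Brownian case $M_p$ is exponential with mean $p/2$, and everything follows. Consider the walk, and let $G$ be an independent standard normal variable. We have $\mathbb Ee^{\theta Y_s}=\exp(s(e^{\theta^2/2}-1))$.

(1) For $p\ge1$, the process $\exp((Y_s-s/p)/p)$ is a supermartingale. So $\mathbb P(M_p>y)\le e^{-y/p}$, which gives the bound. For $p\le1$, a positive supremum is attained at a jump time. Summing over jumps and using $y_+^k\le k!\,e^y$,
$$\mathbb EM_p^k\le\int_0^\infty\mathbb E(Y_s+G-s/p)_+^k\,ds\le k!\sqrt e\int_0^\infty e^{(\sqrt e-1-1/p)s}ds\le C_kp .$$

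(2) For a random walk $(\xi_j)$ started at $0$ with integrable steps, Spitzer's formula [9] states that $\mathbb E\max_{0\le j\le n}\xi_j=\sum_{j=1}^n\mathbb E(\xi_j)_+/j$. Apply it to $Y_s-s/p$ on a grid. Letting the mesh tend to $0$ and then the horizon to $\infty$ gives
$$m(p)=\int_0^\infty\mathbb E(Y_s-s/p)_+\,\frac{ds}s.\tag{4.1}$$
By Tonelli's theorem,
$$m(p')-m(p)=\int_p^{p'}y^{-2}\int_0^\infty\mathbb P(Y_s>s/y)\,ds\,dy.$$
So $m$ is continuous. It remains to bound the inner integral below by $cy^2$.

- If $y\le1$ and $s\le y$, then $\mathbb P(Y_s>s/y)\ge se^{-1}\,\mathbb P(G>1)$.
- If $y\ge1$ and $y^2\le s\le2y^2$, then $\mathbb P(Y_s>s/y)\ge\mathbb P(\Lambda_s\ge s/2)\,\mathbb P(G>2)\ge c$.

In both cases, integrating over the stated range of $s$ gives the bound.

(3) By (4.1),
$$\frac{m(p)}p=\int_0^\infty\mathbb E\big(Y_{p^2u}/p-u\big)_+\frac{du}u.$$
For $p\ge1$, second and fourth moments bound the expectation by $\min\{\sqrt u,\ 3(u^2+u)/u^3\}$. By the central limit theorem and dominated convergence, the integral tends to $\int_0^\infty\mathbb E(\sqrt u\,G-u)_+\,du/u=1/2$ as $p\to\infty$.

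For $p\to0$, split (4.1) according to the value $n$ of $\Lambda_s$ and substitute $s=pu$:
$$m(p)=\sum_{n\ge1}\frac{p^n}{n!}\int_0^\infty e^{-pu}u^{n-1}\,\mathbb E(\sqrt n\,G-u)_+\,du.$$
The $n$-th term is at most $(p\sqrt e)^n/n$, because $y_+\le e^y$. The first term is asymptotic to $p\,\mathbb EG_+^2/2=p/4$. ∎

The next lemma says that a front of speed $1/p$ has a depleted layer of mass about $m(p)$ per unit of surface.

**Lemma 8.** *Let $p>0$ and $1+p\le\ell\le r/2$. Put $K_\tau=\bigcup_{0\le s\le\tau}B(X_s,r-s/p)$, where balls of negative radius are empty. Then*
$$m(p)-\frac{Cp(1+p)}\ell\le\frac{\mathbb E|K_{p\ell}|-V(r)}{S(r)}\le\frac{\mathbb E|K_\infty|-V(r)}{S(r)}\le m(p)+\frac{Cp(1+p)}\ell.$$

*Proof.* Since $B(0,r)\subset K_\tau$, rotation invariance gives
$$\mathbb E|K_\tau|-V(r)=\int_0^\infty S(r+y)\,\mathbb P\big((r+y)e_1\in K_\tau\big)\,dy.\tag{4.2}$$

*Upper bound.* If $(r+y)e_1\in B(X_s,r-s/p)$, then $y\le Y_s-s/p\le M_p$. By Lemma 7(1), the right side of (4.2) is at most
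$$\mathbb E[V(r+M_p)-V(r)]\le S(r)m(p)+C\sum_{k=2}^dr^{d-k}p(1+p)^{k-1}\le S(r)\Big(m(p)+\frac{Cp(1+p)}r\Big).$$

*Lower bound.* Write $X=(Y,X^\perp)$. Let $\sigma$ be the first time at which the supremum $M_p$ is attained. Then
$$M_{2p}\ge Y_\sigma-\frac\sigma{2p}=M_p+\frac{\sigma}{2p}.\tag{4.3}$$
On the event $E=\{M_{2p}\le\ell/2\}$ we therefore have $\sigma\le p\ell$ and $b:=r-\sigma/p\ge r/2\ge M_p$.

Suppose that $E$ holds and $0\le y\le M_p-2|X_\sigma^\perp|^2/r$. Put $u=M_p-y$. Then $0\le u\le b$ and $bu\ge|X_\sigma^\perp|^2$, so
$$|(r+y)e_1-X_\sigma|^2=(b-u)^2+|X_\sigma^\perp|^2\le b^2-bu+|X^\perp_\sigma|^2\le b^2.$$
Thus $(r+y)e_1\in K_{p\ell}$. By (4.2),
$$\frac{\mathbb E|K_{p\ell}|-V(r)}{S(r)}\ge\mathbb E[M_p;E]-\frac2r\mathbb E|X_\sigma^\perp|^2\ge m(p)-\frac2\ell\mathbb EM_{2p}^2-\frac{2(d-1)}r\mathbb E\Lambda_\sigma.$$
Here we used that, given $(Y,\Lambda)$, the vector $X_\sigma^\perp$ is centred Gaussian with covariance $\Lambda_\sigma I$.

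By Lemma 7(1), it remains to show $\mathbb E\Lambda_\sigma\le Cp(1+p)$. By (4.3), $\mathbb E\sigma\le2p\,m(2p)\le Cp^2$. This settles the Brownian case.

For the walk, put $\nu=2+1/p$, so that $\Lambda_\sigma\le\nu\sigma+\sup_s(\Lambda_s-\nu s)$. We have $\nu\,\mathbb E\sigma\le Cp(1+p)$. Summing over jumps,
$$\mathbb E\sup_s(\Lambda_s-\nu s)\le\int_0^\infty\mathbb Ee^{\Lambda_s+1-\nu s}ds=\frac e{\nu-(e-1)}\le ep.\qquad∎$$

## 5. Proof of Theorem 3

From now on $\lambda=1$. Put $Z(a)=a-N(a)$. Then (2.3) reads
$$D(z)\ge Z\big(V(r)+D(z)\big)-1,\qquad\text{with equality if }r=R_t.\tag{5.1}$$

By the Komlós–Major–Tusnády theorem [10], on an enlarged probability space there is a standard Brownian motion $W$ such that $Z(a)=W(a)+O(\log a)$ almost surely. This is the coupling in Theorem 3.

Gaussian tail bounds and the Borel–Cantelli lemma show that almost surely, for all large $a$,
$$|W(a')-W(a)|\le(1+|a'-a|)^{1/2}\log a\qquad(0\le a'\le2a).\tag{5.2}$$
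We fix a realization with these properties. The rest of the proof is deterministic.

**Lemma 9.** *For all $z=(t,r)\in\Gamma$ with $r$ large,*
$$D(z)\ge W(V(r))-V(r)^{1/3}.$$
*If moreover $r=R_t$, then $D(z)\le W(V(r))+V(r)^{1/3}$.*

*Proof.* Write $v=V(r)$ and $D=D(z)$. If $D\le v^{3/5}$, then $Z(v+D)=W(v)+O(v^{3/10}\log v)$ by (5.2). Both claims then follow from (5.1).

If $D>v^{3/5}$, the first claim holds because $W(v)=O(v^{1/2}\log v)$. Also $Z(v+D)\le(v+D)^{0.55}<D$ for large $v$. So (5.1) is strict, and $r\ne R_t$. ∎

### One block

Let $r$ be large and $r\le r'\le r+r^{3/4}$. Set
$$q=r^{1-d/2}\le1,\qquad\ell=r^{5/8},\qquad\eta=q\,r^{-1/8}\log^2r,$$
$$x=\frac{W(V(r))}{S(r)},\qquad p_0=g(x).$$
Thus $m(p_0)=x_+$. All estimates below are uniform in $r'$ as $r\to\infty$.

By (5.2), $|x|$ and $p_0$ are $O(q\log r)$, and
$$\frac{W(V(\rho))}{S(\rho)}=x+O(q\,r^{-1/8}\log r)=x+o(\eta)\qquad(r\le\rho\le r').\tag{5.3}$$
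Also $V(\rho)^{1/3}/S(\rho)=O(q\,r^{-d/6})=o(\eta)$. So for $z=(t,\rho)\in\Gamma$ with $\rho\in[r,r']$, Lemma 9 gives
$$\frac{D(z)}{S(\rho)}\ge x-o(\eta),\qquad\text{and}\qquad\frac{D(z)}{S(\rho)}\le x+o(\eta)\ \text{ if }\rho=R_t.\tag{5.4}$$
For $0<p\le p_0+\eta$, Lemma 8 applies at radius $\rho$, and its error term $Cp(1+p)/\ell$ is $o(\eta)$.

**Step 1: the front is not too slow.** We claim that
$$T(r')-T(r)\le(p_0+\eta)(r'-r+\ell).\tag{5.5}$$
Put $p=p_0+\eta$ and
$$f(t)=r-\ell+\frac{t-T(r)}p\qquad(t\ge T(r)).$$
Then $R_{T(r)}>f(T(r))$. Suppose there is a first contact $\rho=R_t=f(t)$ with $\rho\le r'$.

Since $\rho\ge r$, we have $t-T(r)\ge p\ell$. Hence $R_{t-s}\ge\rho-s/p$ for $0\le s\le p\ell$. By (2.1), Lemma 8 and Lemma 7(2),
$$\frac{D(t,\rho)}{S(\rho)}\ge m(p)-o(\eta)\ge x+c\eta-o(\eta).$$
This contradicts (5.4). So $R_t>r'$ at the time when $f(t)=r'$, which proves (5.5).

Summing (5.5) over consecutive blocks gives the preliminary bound
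$$T(r)=O(r\log r).\tag{5.6}$$

**Step 2: the front is not too fast.** We claim that
$$T(r')-T(r)\ge(p_0-\eta)_+\,(r'-r-\ell).\tag{5.7}$$
We may assume $p:=p_0-\eta>0$. Then $x=m(p_0)$, and so $m(p)\le x-c\eta$.

Follow $\Gamma$ from the point $(T(r),r)$. This point lies strictly below the line
$$f(t)=r+\ell+\frac{t-T(r)}p.$$
Suppose $\Gamma$ then meets the line at a height at most $r'$, and let $z=(t,\rho)$ be the first meeting point. It may lie in the middle of an avalanche. We have $\rho\ge r+\ell$.

Consider the union in (2.1) for $\Gamma_z$.

- A point $(s,\rho')$ after $(T(r),r)$ satisfies $\rho'\le\rho-(t-s)/p$. Its ball lies in the set $K_\infty$ of Lemma 8, taken at radius $\rho$.
- An earlier point has height at most $r\le\rho-\ell$. Its ball lies in $B(0,\rho-\ell+X_t^*)$, which is contained in $K_\infty$ if $X_t^*\le\ell$.

Therefore
$$A(z)\le\mathbb E|K_\infty|+\mathbb E\big[V(\rho+X_t^*);\,X_t^*>\ell\big].$$
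By (5.6), $t\le T(2r)=O(r\log r)$, while $\ell^2=r^{5/4}$. So by (1.1), the last expectation decays faster than every power of $r$. Lemma 8 now gives
$$\frac{D(z)}{S(\rho)}\le m(p)+o(\eta)\le x-c\eta+o(\eta).$$
This contradicts (5.4). Hence $(T(r'),r')$ lies below the line, which proves (5.7).

### Summing the blocks

By (5.5) and (5.7),
$$|T(r')-T(r)-p_0(r'-r)|\le\eta r^{3/4}+(p_0+\eta)\ell=O(q\,r^{5/8}\log^2r).$$
By (5.3) and the Lipschitz property of $g$, we may replace $p_0(r'-r)$ by $\int_r^{r'}g(W(V(\rho))/S(\rho))\,d\rho$ within the same error.

Any interval $[r,r']$ with $r'\le2r$ is a union of $O(r^{1/4})$ consecutive blocks. The total error is $O(q\,r^{7/8}\log^2r)=O(r^{15/8-d/2}\log^2r)$. This proves Theorem 3. ∎

## 6. Proof of Theorem 1

Let $d=2$, and define
$$J(a)=\int_0^aW(u)_+\,\frac{du}u.$$
This has finite mean, and $J(b^2\,\cdot)$ has the law of $bJ(\cdot)$. Since $J(1)>0$ almost surely, scaling gives $J(\infty)=\infty$ almost surely. The substitution $u=\pi\rho^2$ gives
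$$\int_0^r2\,\frac{W(\pi\rho^2)_+}{2\pi\rho}\,d\rho=\frac{J(\pi r^2)}{2\pi}.\tag{6.1}$$
By Lemma 7, and by Theorem 3 summed over dyadic intervals, almost surely
$$cJ(\pi r^2)\le\mathcal T(r)\le CJ(\pi r^2),\qquad T(r)=\mathcal T(r)+o(r^{8/9}).\tag{6.2}$$
In particular $T(\infty)=\infty$, so the pool does not explode.

### Two lemmas on Brownian motion

**Lemma 10.** *For all $x>0$, $\ \mathbb P(J(x^2)\le1)\le C/x$.*

*Proof.* Let $\tau=\inf\{a:J(a)>1\}$ and $\tau_n=\tau\wedge n$. Put
$$b_n=\mathbb E|W(\tau_n)|=2\,\mathbb EW(\tau_n)_+<\infty.$$

We first use the standard argument for Burkholder's weak-type inequality. Let $\zeta$ be the exit time of $W$ from $(-x,x)$. Since $\mathbb E|W(\tau_n\wedge\zeta)|\le b_n$, we have
$$\mathbb P(\zeta\le\tau_n)\le b_n/x,\qquad\mathbb E(\tau_n\wedge\zeta)=\mathbb EW(\tau_n\wedge\zeta)^2\le xb_n.$$
Hence
$$\mathbb P(\tau_n\ge x^2)\le2b_n/x,\qquad\text{and so}\qquad\mathbb E\tau_n^{2/5}\le Cb_n^{4/5}.\tag{6.3}$$

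Next we bound $b_n$. Let $U$ be the supremum of those $u\ge2^{10}$ for which $W$ oscillates by at least $u^{2/5}/2$ on $[u-u^{7/10},u]$. Put $U=2^{10}$ if there is no such $u$. Gaussian tail bounds and a union bound give $\mathbb P(U>u)\le Ce^{-cu^{1/10}}$. So $\Xi=\sup_{u\le U}|W(u)|$ is integrable.

If $u>U$ and $W(u)>u^{2/5}$, then
$$J(u)\ge u^{7/10}\cdot\frac{u^{2/5}}{2u}=\frac{u^{1/10}}2>1.$$
Since $J(\tau_n)\le1$, it follows that $W(\tau_n)\le\Xi+\tau_n^{2/5}$. By (6.3), $b_n\le C+Cb_n^{4/5}$, so $\sup_nb_n<\infty$.

Finally, $J(x^2)\le1$ implies $\tau_n\ge x^2$ for $n\ge x^2$. The lemma follows from (6.3). ∎

**Lemma 11.** *There is a constant $K$ with the following properties.*

1. *For all $L\ge1$, $\ \mathbb P(J(L^2)\le K)\ge c/L$.*
2. *Let $L_n\ge1$ be nondecreasing with $\sum1/L_n=\infty$. Then almost surely there are infinitely many $n$ with $L_n\le n^2$ and $J(4^nL_n^2)\le K2^n$.*

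*Proof.* Let $\zeta_n$ be the hitting time of $2^n$ by $W$, and put
$$E_n=\{\zeta_n\ge4^n,\ J(\zeta_n)\le(K-2)2^n\}.$$
Choose $K$ so that $\mathbb P(E_0)>0$.

Let $F_n(L)$ be the following event. After $\zeta_n$, the path reaches $-2^n$ within time $4^n$ and before hitting $2^{n+1}$, and it then stays negative for time $4^nL^2$. In the filtration $(\mathcal F_a)$ of $W$, this event belongs to $\mathcal F_{\zeta_{n+1}}$ and is independent of $\mathcal F_{\zeta_n}$. By scaling and the reflection principle, $\mathbb P(F_n(L))\ge c/L$.

On $E_n\cap F_n(L)$,
$$J(4^nL^2)\le J(\zeta_n)+4^n\cdot\frac{2^{n+1}}{\zeta_n}\le K2^n.$$
Taking $n=0$ proves (1).

The scaling map $W\mapsto W(4\,\cdot)/2$ is ergodic, and $E_n$ is the preimage of $E_0$ under its $n$-th iterate. So almost surely the set of $n$ for which $E_n$ occurs has density $\mathbb P(E_0)>0$. Since $1/L_n$ is nonincreasing, summation by parts gives $\sum\mathbf 1_{E_n}/L_n=\infty$. The indices with $L_n>n^2$ contribute a finite amount. Therefore
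$$\sum_{n:\,L_n\le n^2}\mathbb P\big(E_n\cap F_n(L_n)\mid\mathcal F_{\zeta_n}\big)=\infty\quad\text{almost surely.}$$
Lévy's conditional Borel–Cantelli lemma proves (2). ∎

### Part (a)

By Brownian scaling, $\mathcal T(n\,\cdot)/n$ has the law of $\mathcal T$. By (6.2), it differs from $T(n\,\cdot)/n$ by a quantity tending to zero locally uniformly, almost surely.

The function $\mathcal T$ is continuous and unbounded, vanishes at $0$, and is positive on $(0,\infty)$. So $\mathcal R(0)=0$ and $0<\mathcal R(t)<\infty$ for $t>0$. Continuity of the inverse map on nondecreasing functions [11, Section 13.6] gives the $M_1$ convergence.

By self-similarity, the probability that $\mathcal R$ jumps at $t>0$ does not depend on $t$. It can be positive for only countably many $t$, so it is zero. Hence the finite-dimensional distributions converge too.

Finally, $\{\mathcal R(1)\ge x\}=\{\mathcal T(x)\le1\}$. The tail bounds follow from (6.2), scaling, Lemma 10 and Lemma 11(1).

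### Part (b)

By Lemma 7, $|g(y)-2y_+|\le\varepsilon y_++C_\varepsilon$ for every $\varepsilon>0$. So (6.1) and (6.2) give
$$\Big|T(r)-\frac{J(\pi r^2)}{2\pi}\Big|\le\varepsilon J(\pi r^2)+O(r).\tag{6.4}$$

Put $f_a(u)=W(au)/\sqrt{2a\log\log a}$. Strassen's theorem [12] states that almost surely, as $a\to\infty$, this family is relatively compact in $C[0,1]$ with set of limit points
$$\mathcal K=\Big\{f\text{ absolutely continuous}:f(0)=0,\ \int_0^1f'(s)^2ds\le1\Big\}.$$
We have $J(a)/\sqrt{2a\log\log a}=\int_0^1f_a(u)_+\,du/u$. The part of this integral over $[\delta,1]$ is a continuous functional of $f_a$. The part over $[0,\delta]$ has limit superior at most $2\sqrt\delta$, by the law of the iterated logarithm. Hence
$$\limsup_{a\to\infty}\frac{J(a)}{\sqrt{2a\log\log a}}=\sup_{f\in\mathcal K}\int_0^1f(u)_+\frac{du}u=\sqrt2.$$
For the last equality, the integral is at most $\int_0^1|f'(s)|\log(1/s)\,ds\le\sqrt2$, with equality when $f'(s)=\log(1/s)/\sqrt2$.

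With (6.4), this gives
$$\limsup_{r\to\infty}\frac{T(r)}{r\sqrt{\log\log r}}=\frac{\sqrt2\cdot\sqrt{2\pi}}{2\pi}=\frac1{\sqrt\pi}.$$
The function $r\sqrt{\log\log r}$ has asymptotic inverse $t/\sqrt{\log\log t}$, and $T(r)\le t$ if and only if $R_t\ge r$. Part (b) follows.

### Part (c)

The integral converges if and only if $\sum1/h(2^n)<\infty$.

*Convergent case.* Replacing $h(t)$ by $\min\{h(t),\log^2(t+e)\}$, we may assume $h(2^n)=O(n^2)$. Fix $\varepsilon>0$ and put $x_n=\varepsilon2^nh(2^n)$. By (6.2), scaling and Lemma 10,
$$\mathbb P\big(\mathcal T(x_n)\le2^{n+2}\big)\le\frac C{\varepsilon h(2^n)},$$
which is summable. Since $x_n^{8/9}=o(2^n)$, almost surely $T(x_n)>2^{n+1}$ for all large $n$. For such $n$ and $2^n\le t\le2^{n+1}$,
$$R_t<x_n\le\varepsilon\,t\,h(t).$$
As $\varepsilon$ is arbitrary, the limit superior is $0$.

*Divergent case.* Fix an integer $j\ge0$ with $2^j>CK$, where $C$ is from (6.2) and $K$ is from Lemma 11. For $L\ge1$, put
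$$L_n=L\,h(2^{n+j}),\qquad x_n=2^nL_n/\sqrt\pi.$$
By Lemma 11(2) and (6.2), almost surely there are infinitely many $n$ with
$$T(x_n)\le CK2^n+o\big((n^22^n)^{8/9}\big)\le2^{n+j}.$$
At the corresponding times $t=2^{n+j}$,
$$R_t\ge x_n=2^{-j}\pi^{-1/2}L\;t\,h(t).$$
As $L$ is arbitrary, the limit superior is $\infty$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

*Avalanches are finite.* An infinite avalanche would make $\Gamma$ end in a vertical half-line, at some time $t$. Along it, for $r<r'$,
$$A(t,r')-A(t,r)\le\mu\{r<|w_t|\le r'\}=V(r')-V(r).$$
So $D$ would be nonincreasing along the half-line. This contradicts Lemma 9, because $\limsup_{v\to\infty}(W(v)-v^{1/3})=\infty$.

Now let $d\ge3$. By (5.2), $W(V(\rho))/S(\rho)\to0$ almost surely. So Lemma 7 gives
$$g\Big(\frac{W(V(\rho))}{S(\rho)}\Big)=(\beta+o(1))\,\frac{W(V(\rho))_+}{S(\rho)}\qquad(\rho\to\infty).\tag{7.1}$$

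**(a)** For $d=3$, Theorem 3 and (7.1) give
$$T(r)=(1+o(1))\,\mathcal T_3(r)+O(r^{3/8}\log^2r)\quad\text{almost surely.}$$
By Brownian scaling, $\mathcal T_3(n^2\,\cdot)/n$ has the law of $\mathcal T_3$. The function $\mathcal T_3$ is continuous, finite and positive on $(0,\infty)$, and by scaling it is unbounded. So there is no explosion, and $T(n^2\,\cdot)/n$ converges in law to $\mathcal T_3$, locally uniformly. We pass to inverses exactly as in Theorem 1(a).

**(b)** For $d=4$, the errors in Theorem 3 are summable over dyadic scales. The process
$$U(s)=\frac{W(\omega_4e^{4s})}{\sqrt{\omega_4}\,e^{2s}}$$
is a stationary ergodic Ornstein–Uhlenbeck process with standard normal marginals. Moreover
$$\frac{W(V(\rho))}{S(\rho)}=\frac{U(\log\rho)}{4\sqrt{\omega_4}\,\rho},\qquad\omega_4=\frac{\pi^2}2.$$
By (7.1) and the ergodic theorem, almost surely
$$\frac{T(r)}{\log r}\to\frac{\beta\,\mathbb EU(0)_+}{4\sqrt{\omega_4}}=\frac\beta{4\pi^{3/2}}.$$
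Inverting gives the claim.

**(c)** For $d\ge5$, the expression (7.1) is $O(\rho^{1-d/2}\log\rho)$, which is integrable at infinity. Summing Theorem 3 over the intervals $[2^kr,2^{k+1}r]$, $k\ge0$, shows that $T(\infty)<\infty$ and
$$T(\infty)-T(r)=(\beta+o(1))\int_r^\infty\frac{W(V(\rho))_+}{S(\rho)}\,d\rho+O\big(r^{15/8-d/2}\log^2r\big).$$
By Brownian scaling, the integral has the law of $r^{2-d/2}\int_1^\infty W(V(\rho))_+\,S(\rho)^{-1}d\rho$. The error term is $o(r^{2-d/2})$, and the claim follows. ∎
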